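\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\gsp}{\nabla_{\rm sp}}
\newcommand{\hsp}{\nabla^2_{\rm sp}}
\newcommand{\eps}{\varepsilon}

\title{Sharpness of the Trivialization Threshold\\ for Spherical Spin Glasses in an External Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a spherical mixed $p$-spin Hamiltonian with mixture $\xi$, placed in an external field of strength $h$, and put $h_c^2:=\xi''(1)-\xi'(1)$. Belius, \v Cern\'y, Nakajima and Schmidt showed that for $h>h_c$ it has only two critical points with high probability, and conjectured that $h_c$ is sharp. We prove the conjecture for every mixture. If $h<h_c$, then with probability exponentially close to one there are at least $\exp(c(h_c^2-h^2)^3N)$ critical points, where $N$ is the dimension and $c>0$ depends only on $\xi$.

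Critical points are counted through a weighted functional of the zero level set of the gradient. A finite exploration of the field removes the first order term of an orthogonal expansion, after which the Rice formulas of orders one and two match. Continuity in the level turns this matching into a statement about typical samples.
\end{abstract}

\section{Introduction}

This paper determines the strength of external field at which a spherical spin glass stops having many critical points. Let $\xi(t)=\sum_{p\ge2}\gamma_p^2t^p$, and let $f$ be the Gaussian field on the unit ball of $\R^N$ with
\[
\E f(v)=h\ip{e_1}{v},\qquad \Cov(f(v),f(v'))=\tfrac1N\,\xi(\ip{v}{v'}),
\]
where $h\ge0$ and $e_1$ is a unit vector. Thus $Nf$ is the mixed $p$-spin Hamiltonian with external field $h$. We write $\mathcal N_N$ for the number of critical points of $f$ on the unit sphere, and set
\[
h_c:=\sqrt{\xi''(1)-\xi'(1)}.
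\]

Without a field, the mean of $\mathcal N_N$ was computed at the exponential scale by Auffinger, Ben Arous and \v Cern\'y \cite{ABC} and by Auffinger and Ben Arous \cite{AB}. Second moments were then studied for pure models by Subag \cite{S17} and by Subag and Zeitouni \cite{SZ}, and for nearly pure models by Ben Arous, Subag and Zeitouni \cite{BSZ}. Belius and Schmidt \cite{BS} proved, for arbitrary mixtures, that the first two moments of the number of local maxima with a given radial derivative match at the exponential scale.

A strong field destroys this complexity. The phenomenon, called topological trivialization, was found by Fyodorov and Le Doussal \cite{FL} and by Fyodorov \cite{F}. Belius, \v Cern\'y, Nakajima and Schmidt \cite[Theorems 1.1 and 1.2]{BCNS} proved that
\begin{equation}\label{trivial}
\Prob(\mathcal N_N=2)\to1\qquad\text{if }h>h_c,
\end{equation}
and that $\E\mathcal N_N$ is exponentially large if $h<h_c$. A large mean gives no lower bound on a typical sample, and they left as a conjecture that $h_c$ is the true threshold. Two pieces of evidence supported it. The ground state ceases to be replica symmetric at $h_c$, by Chen and Sen \cite{CS}. For pure models, the non-rigorous replica computation of Ros, Ben Arous, Biroli and Cammarota \cite{RBBC} predicts exponentially many critical points below $h_c$, although in general fewer than the mean. In particular the plain second moment method is not expected to work.

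The closest rigorous result is due to Huang and Sellke \cite{HS1,HS2}. Below the threshold they construct exponentially many well separated \emph{approximate} critical points, at which the gradient is small but not zero. These points are marginal: the spectrum of their Hessian reaches zero. The implicit function theorem therefore does not produce a true critical point near them. To our knowledge, the conjecture about true critical points has remained open.

Our method has some resemblance to the treatment of level curves by Berzin \cite{B}. There, a statistic of a level set is written as a weighted functional whose first two moments are given by Rice formulas. The functional is shown to be continuous in the level by cutting off the nearly degenerate part of the level set, and an orthogonal expansion isolates the low order terms responsible for its fluctuations. We work with the zero level set of the gradient in high dimension. In place of the full Hermite expansion of \cite{B} we expand the field by degree around a centre. The term of degree one is the obstruction to the second moment method, and we choose the centre so that it vanishes.

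\paragraph{Main contribution of the paper}
Call a point of the sphere \emph{$\lambda$-regular} if the spherical Hessian there has no eigenvalue in $(-\lambda,\lambda)$. Its \emph{index} is the number of positive eigenvalues. The hypotheses on $\xi$ and an explicit exponent $\Sigma_*(h)$ are given in Section \ref{hyp}.

\begin{theorem}\label{main}
Let $0\le h<h_c$ and $\Sigma<\Sigma_*(h)$. There are $\lambda,c>0$ and an integer $K$ such that, for $N$ large, with probability at least $1-e^{-cN}$, the field $f$ has at least $e^{\Sigma N}$ critical points on the sphere which are $\lambda$-regular and of index at most $K$.
\end{theorem}

\begin{proposition}\label{positive}
There is $c_\xi>0$, depending only on $\xi$, such that $\Sigma_*(h)\ge c_\xi(h_c^2-h^2)^3$ for all $0\le h<h_c$.
\end{proposition}

Together with \eqref{trivial} they settle the conjecture of \cite{BCNS}.

\begin{corollary}
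With probability tending to one, $\mathcal N_N=2$ if $h>h_c$, and $\mathcal N_N$ is exponentially large in $N$ if $h<h_c$.
\end{corollary}

We do not compute the limit of $N^{-1}\log\mathcal N_N$, and we do not claim that the points found are local maxima.

Several ingredients come from other work. Conditioning on an iterative construction before taking moments is due to Bolthausen \cite{Bo1,Bo2}. Our centres are a version of the approximate critical points of \cite{S21,HS2}. Passing to the band orthogonal to a centre is Subag's idea \cite{S24}, and it is combined with second moments in \cite{HS3}. Improving a second moment bound by concentration goes back to Frieze \cite{Fr}. Lemma \ref{ineq} is a quantitative form of the inequality of \cite{BS}, for which we give a short proof from the Schwarz--Pick lemma.

The new points are the following. First, some centre always has a band whose typical critical points are nearly critical for $f$ and lie just beyond the marginal ones. Second, the remaining error can be cancelled by a small large deviation, which frees the value of the Lagrange multiplier. Third, all but finitely many values of this multiplier give an invertible Hessian.

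\paragraph{Outline of the paper}
Section \ref{not} contains notations, the results we quote and the hypotheses. Section \ref{exp} establishes continuity in the level, constructs the centre and expands the field around it. Section \ref{mom} defines the level functional and estimates its first two moments. Section \ref{sharp} proves Theorem \ref{main} and Proposition \ref{positive}. Four technical lemmas are proved in the Appendix.

\section{Notations and hypotheses}\label{not}

\subsection{Notations}

\paragraph{The field}
We realize $f$ as
\[
f(v)=h\ip{e_1}{v}+N^{-1/2}\sum_{p\ge2}\gamma_p\ip{J^{(p)}}{v^{\otimes p}},
\]
where the entries of $J=(J^{(p)})_p$ are independent standard Gaussian variables. If a field $\varphi$ has covariance $\chi(\ip v{v'})$ and $r=\ip v{v'}$, then
\begin{equation}\label{cov}
\begin{aligned}
\Cov(\partial_a\varphi(v),\varphi(v'))&=\chi'(r)\ip a{v'},\\
\Cov(\partial_a\varphi(v),\partial_{a'}\varphi(v'))&=\chi'(r)\ip a{a'}+\chi''(r)\ip a{v'}\ip{a'}v .
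\end{aligned}
\end{equation}
The orthogonal projection on a subspace $W$ is $P_W$. At a unit vector $\sigma$,
\[
\gsp\varphi(\sigma)=P_{\sigma^\perp}\nabla\varphi(\sigma),\qquad
\hsp\varphi(\sigma)=\nabla^2\varphi(\sigma)|_{\sigma^\perp}-\ip\sigma{\nabla\varphi(\sigma)}I .
\]
We put $\|\varphi\|_3:=\max_{1\le j\le3}\sup_{|v|\le1}\|\nabla^j\varphi(v)\|$, with the norm of multilinear forms.

\paragraph{Rice formulas}
Let $\Phi$ be a smooth Gaussian vector field on a Riemannian manifold, jointly Gaussian with $f$, such that $\Phi(t)$ has a density $p_t$ for each $t$. For a Borel set $\mathcal G$ of pairs $(t,f)$,
\begin{equation}\label{rice}
\E\,\#\{t:\Phi(t)=0,\ (t,f)\in\mathcal G\}=\int p_t(0)\,\E\big[|\det d\Phi(t)|\,\mathbf 1_{\mathcal G}(t,f)\,\big|\,\Phi(t)=0\big]\,dt .
\end{equation}
See \cite[Theorems 6.2, 6.4 and Proposition 6.5]{AW}. The statement there is for continuous weights, and it extends because both sides are measures in $\mathcal G$. Applied to $(t,t')\mapsto(\Phi(t),\Phi(t'))$ away from degenerate pairs, it gives the formula of order two.

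\paragraph{Gaussian inequalities}
Let $\Phi_0$ be the standard normal distribution function. Borell's inequality \cite{Bor} states that $J$ lies within $\ell^2$-distance $t$ of a Borel set $\mathcal A$ with probability at least $\Phi_0(\Phi_0^{-1}(\Prob(\mathcal A))+t)$. Anderson's inequality \cite{An} states that adding an independent vector to a centred Gaussian vector does not increase the probability of a symmetric convex set.

\paragraph{Random matrices}
Put $A:=\xi''(1)$. Let $G$ be a symmetric centred Gaussian matrix of size $N-O(1)$ with independent entries of variance $A(1+\delta_{ij})/N$. Then $\|G\|\to2\sqrt A$, and the spectral measure of $G$ tends to the semicircle law $\nu$ on $[-2\sqrt A,2\sqrt A]$, in probability \cite[Section 2.1]{AGZ}. For $x\ge2\sqrt A$ we write
\[
g(x):=\int\frac{d\nu(t)}{x-t},\qquad
\Omega(x):=\int\log(x-t)\,d\nu(t)=\tfrac12\log A+\frac{x^2}{4A}-\frac12-\frac12\int_2^{x/\sqrt A}\!\sqrt{t^2-4}\,dt .
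\]
Recall that $x=Ag(x)+1/g(x)$.

\subsection{Hypotheses}\label{hyp}

We assume throughout:
\begin{itemize}
\item $\mathbf H_\xi$: the series $\xi$ has radius of convergence larger than one, and $\gamma_p\ne0$ for some $p\ge3$.
\item $\mathbf H_h$: $0\le h<h_c$.
\end{itemize}

\paragraph{Comments on the hypotheses}
The first condition in $\mathbf H_\xi$ is that of \cite{BCNS}. The second is equivalent to $h_c>0$, since $h_c^2=\sum_pp(p-2)\gamma_p^2$. A linear term in $\xi$, also allowed in \cite{BCNS}, is treated in Remark \ref{random}. The following standard bounds are proved in the Appendix.

\begin{lemma}\label{bounds}
There is $C_0$, depending only on $\xi$, with the following properties. Changing $J$ by a vector of $\ell^2$-norm $t\sqrt N$ changes $f$ by a function of norm $\|\cdot\|_3$ at most $C_0t$. Moreover $\Prob(\|f-\E f\|_3\le C_0)\to1$.
\end{lemma}

\paragraph{The exponent}
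For $q\in[0,1)$ put
\[
s:=1-q,\qquad B:=\xi''(q),\qquad \alpha:=\frac{\xi'(1)-\xi'(q)}{s},\qquad \beta:=\frac12\log\frac A\alpha .
\]
We add the subscript $q$ when needed. We have $B<\alpha<A$, and $\tanh\beta=(A-\alpha)/(A+\alpha)$. For $x\ge2\sqrt A$ define
\begin{equation}\label{Sigma}
\begin{aligned}
\Sigma_q(x)&:=\frac12-\frac12\log\alpha+\Omega(x)-\frac{x^2}{2(A+\alpha)}\\
&\phantom{:}=\beta-\frac{x^2}{4A}\tanh\beta-\frac12\int_2^{x/\sqrt A}\sqrt{t^2-4}\,dt .
\end{aligned}
\end{equation}
Let $h>0$. The function $t\xi''(t)-\xi'(t)$ increases strictly from $0$ to $h_c^2$ on $[0,1]$, so it equals $h^2$ at a unique $q_h\in(0,1)$. Put
\[
u(q):=\sqrt{\frac{q}{h^2+\xi'(q)}},\qquad
y(q):=\begin{cases}1/u(q)+u(q)B,&0<q\le q_h,\\ 2\sqrt B,&q_h\le q<1,\end{cases}
\qquad x(q):=y(q)\,\frac{\alpha+A}{\alpha+B}.
\]
The two expressions for $y(q_h)$ agree because $u(q_h)=\xi''(q_h)^{-1/2}$. Finally,
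\[
\Sigma_*(h):=\sup\{\Sigma_q(x(q)):0<q<1,\ x(q)\ge2\sqrt A\},\qquad \Sigma_*(0):=\Sigma_0(2\sqrt A).
\]

\section{Orthogonal expansion around a centre}\label{exp}

\subsection{Continuity in the level}

The regular part of a level set of the gradient moves continuously with the level, uniformly in the dimension. This is the content of the next lemma, proved in the Appendix.

\begin{lemma}\label{newton}
For $\lambda,C>0$ there are $\rho,\eta_0>0$, independent of the dimension, such that the following holds. Let $\|\varphi\|_3\le C$, and let $\sigma$ be $\lambda$-regular with $|\gsp\varphi(\sigma)|\le\eta\le\eta_0$. Then $\varphi$ has exactly one critical point within distance $\rho$ of $\sigma$. This point is within distance $4\eta/\lambda$ of $\sigma$, is $\lambda/2$-regular, and has the same index as $\sigma$.
\end{lemma}

Let $\mathcal A(M,\lambda,K,C)$ be the set of functions $\varphi$ with $\|\varphi\|_3\le C$ that have at least $M$ critical points which are $\lambda$-regular and of index at most $K$.

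\begin{proposition}\label{boost}
Fix $\lambda,K,C$.
\begin{enumerate}
\item There is $t>0$, independent of $M$ and $N$, such that $\varphi\in\mathcal A(M,\lambda,K,C)$ and $\|\tilde\varphi-\varphi\|_3\le t$ imply $\tilde\varphi\in\mathcal A(M,\lambda/4,K,C+1)$.
\item If $\Prob(f\in\mathcal A(M_N,\lambda,K,C))\ge e^{-o(N)}$, then $\Prob(f\in\mathcal A(M_N,\lambda/4,K,C+1))\ge1-e^{-cN}$ for some $c>0$ and $N$ large.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{boost}]
By Lemma \ref{newton}, the $M$ points are at mutual distances larger than $\rho=\rho(\lambda,C)$. For $t\le\min(1,\lambda/4)$ they are $\lambda/2$-regular for $\tilde\varphi$, with unchanged index and with gradient at most $t$. For $t$ small the lemma gives a critical point of $\tilde\varphi$ within distance $8t/\lambda<\rho/2$ of each of them. This proves the first part.

For the second, $\Phi_0^{-1}(e^{-o(N)})\ge-o(\sqrt N)$. By Borell's inequality, $J$ is within distance $t\sqrt N/C_0$ of the first event with probability at least $1-e^{-cN}$. Lemma \ref{bounds} and the first part conclude.
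\end{proof}

\subsection{Construction of the centre}\label{centre}

Let $h>0$, and fix $0=q_0<q_1<\dots<q_k<1$, independently of $N$. Put
\[
\delta_j:=q_{j+1}-q_j,\qquad d_0:=h,\qquad d_j:=\sqrt{\xi'(q_j)-\xi'(q_{j-1})}\quad(j\ge1).
\]
Start from $m_0:=0$ and the vector $e_1$. For $j=1,\dots,k$ define
\[
W_j:=\operatorname{span}(e_1,\dots,e_j),\quad m_j:=m_{j-1}+\sqrt{\delta_{j-1}}\,e_j,\quad X_j:=P_{W_j^\perp}\nabla f(m_j),\quad e_{j+1}:=\frac{X_j}{|X_j|}.
\]
Then $\ip{m_i}{m_j}=q_{\min(i,j)}$ and $\nabla f(m_j)\in W_{j+1}$. The \emph{centre} is $m:=m_k$. We put $q:=q_k$, $W:=W_{k+1}$ and $K:=k+1$, so that
\begin{equation}\label{noconst}
P_{W^\perp}\nabla f(m)=0 .
\end{equation}

Since $\nabla f(m_{j-1})\in W_j$, we also have
\begin{equation}\label{incr}
X_j=P_{W_j^\perp}\big(\nabla f(m_j)-\nabla f(m_{j-1})\big).
\end{equation}
Suppose for a moment that the vectors $e_i$ are deterministic. Formula \eqref{cov} then shows that the right-hand sides of \eqref{incr} are independent centred Gaussian vectors, with covariance $d_j^2/N$ times the identity of $W_j^\perp$. Now, given $X_1,\dots,X_{j-1}$, the vector $X_j$ is a fixed linear function of $f$. By induction, the conditional law $\Prob^*$ of $f$ given $X_1,\dots,X_k$ is thus its Gaussian law conditioned on the linear constraints \eqref{incr}, with the $e_i$ frozen. Moreover $|X_j|=d_j+O(N^{-1/2})$ in probability.

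From now on we fix a realization with $\big||X_j|-d_j\big|\le N^{-1/4}$ for all $j$. These realizations have probability tending to one, and all error terms below are uniform over them. By \eqref{cov}, the mean of $f$ under $\Prob^*$ depends only on $P_Wv$. It differs by $o(1)$, in the norm $\|\cdot\|_3$, from
\[
\mu(v):=h\ip{e_1}v+\sum_{j=1}^k\frac{\xi'(\ip v{m_j})-\xi'(\ip v{m_{j-1}})}{d_j}\,\ip v{e_{j+1}} .
\]

\begin{proposition}\label{approx}
Let $h>0$, $q_*\in(0,1)$ and $\eps>0$. The sequence $(q_j)$ can be chosen so that $|q-q_*|\le\eps$ and $|\nabla\mu(m)-y(q_*)m|\le\eps$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{approx}]
Put $u_j:=\sqrt{\delta_j}/d_j$ and $B_j:=\xi''(q_j)$. Differentiation gives
\begin{align*}
\nabla\mu(m)&=\sum_{j=0}^kd_je_{j+1}+\sum_{j=1}^{k-1}u_j(B_jm_j-B_{j-1}m_{j-1})\\
&=\sum_{i=0}^{k-2}y_i\sqrt{\delta_i}\,e_{i+1}+d_{k-1}e_k+d_ke_{k+1},
\end{align*}
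where
\[
y_i:=\frac1{u_i}+u_{i+1}B_{i+1}+\sum_{j=i+2}^{k-1}u_j(B_j-B_{j-1}).
\]
Since $m=\sum_{i<k}\sqrt{\delta_i}\,e_{i+1}$ and $\sum_i\delta_i\le1$, it suffices to find sequences for which $q_k\to q_*$, $\delta_{k-1},d_{k-1},d_k\to0$ and $\max_i|y_i-y(q_*)|\to0$.

\emph{First case: $q_*\le q_h$.} Put $u:=u(q_*)$ and $q_{j+1}:=u^2(h^2+\xi'(q_j))$. Then $u_j=u$ for all $j$. The function $t/(h^2+\xi'(t))$ increases strictly on $[0,q_h]$. So $q_*$ is the smallest fixed point of the recursion, and $q_j\uparrow q_*$. Also $y_i=1/u+uB_{k-1}$, which tends to $y(q_*)$ as $k\to\infty$.

\emph{Second case: $q_*>q_h$.} Use the previous recursion with $u=u(q_h)=\xi''(q_h)^{-1/2}$ to define $q_0,\dots,q_{j_0+1}$. Continue with constant steps $\delta_j=\delta_{j_0}$, and let $k$ be the last index with $q_k\le q_*$. As $j_0\to\infty$ we have $q_{j_0}\to q_h$ and $\delta_{j_0}\to0$. Therefore
\[
\max_j|u_j-U(q_j)|\to0,\qquad\text{where }U(t):=\xi''(\max(t,q_h))^{-1/2}.
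\]
The function $U$ is constant on $[0,q_h]$, and the mesh tends to zero beyond $q_{j_0}$. Hence, uniformly in $i$ and with $t=q_{i+1}$,
\[
y_i=\frac1{U(t)}+U(t)\xi''(t)+\int_t^{q_*}U\,d\xi''+o(1)=2\sqrt{\xi''(q_*)}+o(1).
\]
The last equality is checked directly for $t\ge q_h$ and for $t<q_h$.
\end{proof}

If $h=0$ no exploration is needed. We then take $W=\{0\}$, $K=0$, $m=0$, $q=0$, $\mu=0$ and $\Prob^*=\Prob$. All statements below about vectors of $W$ are void in that case.

\subsection{Expansion on the band}

For $w\in W$ and $\tau\in W^\perp$ write
\[
f(w+\tau)=\sum_{\ell\ge0}f_\ell(w,\tau),
\]
where $f_\ell$ is homogeneous of degree $\ell$ in $\tau$. For a fixed subspace $W\ni e_1$ the terms are independent, with covariances
\begin{equation}\label{degrees}
\frac{\xi^{(\ell)}(\ip w{w'})}{\ell!\,N}\,\ip\tau{\tau'}^\ell .
\end{equation}
The constraints \eqref{incr} involve only $f_0$ and $f_1$. So under $\Prob^*$ the terms $f_\ell$ with $\ell\ge2$ keep their law and are independent of $(f_0,f_1)$. By \eqref{noconst}, the first order term $f_1(m,\cdot)$ vanishes.

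For $\theta$ in the unit ball of $W^\perp$ put $\sigma=\sigma(\theta):=m+\sqrt s\,\theta$, and
\[
F(\theta):=\frac{f(\sigma)-f(m)}s=\frac1s\sum_{\ell\ge2}f_\ell(m,\sqrt s\,\theta),\qquad
R(\theta):=\ip\theta{\nabla F(\theta)},\qquad
L(\theta):=\sum_{\ell\ge2}\nabla_wf_\ell(m,\sqrt s\,\theta).
\]
Let $S$ be the unit sphere of $W^\perp$. If $\theta\in S$ then $|\sigma|=1$. If moreover $\gsp F(\theta)=0$, then
\begin{equation}\label{grad}
\nabla f(\sigma)=R(\theta)\sqrt s\,\theta+\nabla f(m)+\nabla_wf_1(m,\sqrt s\,\theta)+L(\theta).
\end{equation}

By \eqref{degrees}, $F$ is centred with covariance $\zeta(\ip\theta{\theta'})/N$, where $\zeta(0)=0$ and
\[
\zeta'(r)=\frac{\xi'(q+sr)-\xi'(q)}s .
\]
Thus $\zeta'(0)=0$, $\zeta'(1)=\alpha$, $\zeta''(0)=B$ and $\zeta''(1)=A$. With $r=\ip\theta{\theta'}$, we get in the same way
\begin{equation}\label{covRL}
N\Cov(R(\theta),F(\theta'))=r\zeta'(r),\qquad N\Cov(L(\theta),F(\theta'))=(\zeta'(r)-Br)\,m .
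\end{equation}
For $\theta\in S$, the vector $\gsp F(\theta)$ has covariance $\alpha I/N$ and is independent of $(R(\theta),L(\theta))$. Furthermore $N\Var R=A+\alpha$, and
\begin{equation}\label{regr}
\begin{aligned}
\E^*[L\mid R]&=\kappa R\,m,\qquad\text{where }\kappa:=\frac{A-B}{A+\alpha},\\
V:=N\Cov(L\mid R)&=s(\alpha-B)I_W+\big(A-B-s\xi'''(q)-\kappa(A-B)\big)\,m\otimes m .
\end{aligned}
\end{equation}

The following lemma is proved in the Appendix.

\begin{lemma}\label{nondeg}
Let $\theta\in S$ and $E:=W\oplus\R\theta$.
\begin{enumerate}
\item The Gaussian vector $(R(\theta),L(\theta))$ is non-degenerate.
\item Let $\varphi$ be a centred Gaussian field on the unit ball of $E$ with covariance $\xi'(\ip v{v'})$. For every nonzero $v\in E\cap\sigma^\perp$, the variance of $\partial_v\varphi(\sigma)$ given $\varphi(m_1),\dots,\varphi(m_k),\varphi(\sigma)$ is positive.
\item If $\theta'\in S\setminus\{\pm\theta\}$, the projections of $\nabla F(\theta)$ and $\nabla F(\theta')$ on $\operatorname{span}(\theta,\theta')$ form a non-degenerate Gaussian vector of dimension four.
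\end{enumerate}
\end{lemma}

In particular $V$ is invertible. By \eqref{regr}, its eigenvalues are given by two positive continuous functions of $q\in(0,1)$ which do not depend on $K$.

\section{Moments of the level functional}\label{mom}

In this section the sequence $(q_j)$ is fixed, and we work under $\Prob^*$.

\subsection{The functional of interest}

Let $x>2\sqrt A$. In view of \eqref{grad}, the point $\sigma$ nearly solves $\nabla f(\sigma)=x\sigma$ when $R$ is close to $x$ and $L$ is close to
\[
L_x:=xm-\nabla\mu(m).
\]
We call $\theta\in S$ \emph{admissible} if
\[
\gsp F(\theta)=0,\qquad|R(\theta)-x|\le N^{-1/4},\qquad|L(\theta)-L_x|\le N^{-1/4}.
\]

\begin{proposition}\label{typical}
For every $x>2\sqrt A$ outside a finite set, there are $\lambda,C>0$ and $\eps_N\to0$ with the following property. Fix $\theta\in S$, and condition on $\gsp F(\theta)=0$ and on admissible values of $R(\theta)$ and $L(\theta)$. Then, with probability tending to one uniformly in these values,
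\begin{enumerate}
\item[(a)] $\theta$ is $\lambda$-regular for $F$, and $\big|N^{-1}\log|\det\hsp F(\theta)|-\Omega(x)\big|\le\eps_N$;
\item[(b)] $|\nabla f(\sigma)-x\sigma|\le\eps_N$;
\item[(c)] $\sigma$ is $\lambda$-regular for $f$, with index at most $K$;
\item[(d)] $\|f\|_3\le C$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{typical}]
Expand $f$ as in \eqref{degrees}, now relative to $E=W\oplus\R\theta$. The terms of degrees $0$, $1$ and $2$ in $E^\perp$ are independent. They determine, respectively, the blocks $E\times E$, $E\times E^\perp$ and $E^\perp\times E^\perp$ of $\nabla^2f(\sigma)$. Each scalar constraint imposed by $\Prob^*$ or by the present conditioning involves either the term of degree $0$ alone or the term of degree $1$ alone. The three blocks therefore remain independent.

The last block is a matrix $G$ as in Section \ref{not}, and $\hsp F(\theta)=G-R(\theta)I$. Since $x>2\sqrt A$, this gives (a).

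The pair $(f_0,f_1)$ is not affected by the conditioning at $\theta$. The vectors $\nabla f(m)$ and $\nabla_wf_1(m,\sqrt s\,\theta)$ lie in the $K$-dimensional space $W$. They have covariances $O(1/N)$, and means $\nabla\mu(m)+o(1)$ and $0$. So (b) follows from \eqref{grad}.

The conditional mean of $J$ has squared $\ell^2$-norm
\[
N\sum_j\frac{|X_j|^2}{d_j^2}+\frac{NR^2}{A+\alpha}+N\ip{L-\kappa Rm}{V^{-1}(L-\kappa Rm)}=O(N).
\]
Lemma \ref{bounds} bounds the corresponding mean of $f$. By Anderson's inequality it also bounds the centred part. This gives (d).

It remains to prove (c). Put $T:=E\cap\sigma^\perp$, a space of dimension $K$. By (b), in the decomposition $\sigma^\perp=T\oplus E^\perp$,
\[
\hsp f(\sigma)=\begin{pmatrix}M-xI&Q\\Q^{\mathsf T}&G-xI\end{pmatrix}+o(1),
\]
where $M$ and $Q$ are blocks of $\nabla^2f(\sigma)$. The block $G-xI$ is negative definite, so the index is at most $K$.

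The restriction of $f$ to $E$ is a Gaussian field in fixed dimension, with covariance $\xi(\ip v{v'})/N$. It is conditioned on finitely many linear functionals, and the regression coefficients do not depend on $N$. Up to $o(1)$, the values of these functionals are affine in $x$. Hence $M\to M_0+xM_1$ in probability, for real symmetric matrices $M_0,M_1$ which do not depend on $x$.

The derivatives of $f$ along an orthonormal basis of $E^\perp$ are independent centred fields on $E$, with covariance $\xi'(\ip v{v'})/N$. Each is conditioned to vanish at $m_1,\dots,m_k,\sigma$. The columns of $Q$ are therefore independent centred Gaussian vectors with covariance $\Theta/N$, where $\Theta$ depends neither on $N$ nor on $x$. By Lemma \ref{nondeg}, $\Theta$ is positive definite.

Since $Q$ is independent of $G$, its norm is bounded with probability tending to one, and $Q(xI-G)^{-1}Q^{\mathsf T}\to g(x)\Theta$. The Schur complement of $G-xI$ thus converges to
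\[
M_0+x(M_1-I)+g(x)\Theta .
\]
Substitute $x=Ag+1/g$. The determinant of this matrix becomes a Laurent polynomial in $g$. At $g=i/\sqrt A$ we have $x=0$, and the matrix is $M_0+i\Theta/\sqrt A$. Its imaginary part is positive definite, so it is invertible. The Laurent polynomial is therefore not zero, and the limit is invertible for all but finitely many $x>2\sqrt A$. For such $x$, block inversion bounds the inverse of $\hsp f(\sigma)$, which proves (c).
\end{proof}

Fix such an $x$. An admissible point is \emph{good} if it satisfies (a)--(d). Our level functional is
\[
\mathcal Z:=\sum_{\theta\in S:\ \gsp F(\theta)=0}\mathbf 1\{\theta\text{ is good}\}.
\]
We have $\|F\|_3\le\|f\|_3/\sqrt s$. By (a), (d) and Lemma \ref{newton}, distinct good points are at distance larger than some $\rho\in(0,1)$ which does not depend on $N$. Apply the same lemma to $f$ at the points $\sigma(\theta)$, using (b) and (c). For $N$ large it gives distinct critical points of $f$. Hence
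\begin{equation}\label{link}
\mathcal Z\ge M\ge1\quad\Longrightarrow\quad f\in\mathcal A(M,\lambda/2,K,C).
\end{equation}

\subsection{First order Rice formula}

By \eqref{regr}, the distance between $L_x$ and the typical value of $L$ given $R=x$ is measured by
\begin{equation}\label{D}
D:=L_x-\kappa x\,m=x\,\frac{\alpha+B}{\alpha+A}\,m-\nabla\mu(m),\qquad \Lambda:=V^{-1}D,\qquad\omega:=\ip D\Lambda .
\end{equation}

\begin{proposition}\label{first}
$\E^*\mathcal Z\ge\exp\big(N(\Sigma_q(x)-\omega/2)-o(N)\big)$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{first}]
We apply \eqref{rice} to $\gsp F$ on $S$. The volume of $S$ times the density of $\gsp F(\theta)$ at $0$ is $\exp(N(\frac12-\frac12\log\alpha)+o(N))$. The vector $(R,L)$ is non-degenerate, of fixed dimension, and independent of $\gsp F(\theta)$. By \eqref{regr}, it takes admissible values with probability
\[
\exp\Big(-N\Big(\frac{x^2}{2(A+\alpha)}+\frac\omega2\Big)+o(N)\Big).
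\]
Given such values, $\theta$ is good with probability at least $1/2$, and then the determinant is at least $e^{N(\Omega(x)-\eps_N)}$. The product of these factors gives the result, by \eqref{Sigma}.
\end{proof}

\subsection{Second order Rice formula}

For $r\in(-1,1)$ put
\[
a_\pm:=\frac{\alpha\pm\zeta'(r)}{1\pm r},\qquad \bar a:=\frac{a_++a_-}2,\qquad\tilde a:=\frac{a_+-a_-}2,\qquad b(r):=\bar a-\frac{\tilde a^2}{\bar a+\zeta''(r)},
\]
and
\[
\Gamma(r):=\frac{\sqrt{a_+a_-}}\alpha,\qquad \Delta(r):=-\log\Gamma(r)+\frac{x^2}{A+\alpha}-\frac{x^2}{A+b(r)} .
\]
We use these quantities only for $r\ge0$ and for $r$ close to $0$, where the denominators are positive. Note that $\Delta(0)=0$. The next lemma is proved in the Appendix.

\begin{lemma}\label{ineq}
Let $x\ge2\sqrt A$ and $\Sigma_q(x)>0$. For $0\le r<1$ we have $b(r)>0$, $\bar a\ge\alpha$, $|\tilde a|\le Ar$ and
\[
\Delta(r)\le-\frac{(1-B/\alpha)\,\Sigma_q(x)}{8\beta}\,r^2 .
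\]
\end{lemma}

\begin{proposition}\label{second}
Assume that
\begin{equation}\label{small}
\omega<2\Sigma_q(x)\qquad\text{and}\qquad\omega+\frac{2Ax}\alpha|\Lambda|\le\frac{(1-B/\alpha)\,\Sigma_q(x)}{8\beta}.
\end{equation}
Then $\E^*\mathcal Z^2\le e^{o(N)}(\E^*\mathcal Z)^2$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{second}]
\emph{Step 1: the range of overlaps.} Fix a small $\delta>0$. Let $\mathcal Z_2$ be the number of ordered pairs of good points with overlap $r=\ip\theta{\theta'}$ in $I:=[-\delta,1-\rho^2/2]$. Pairs with a larger overlap are diagonal. The sum of $\ip\theta{\theta'}$ over all pairs of good points is a squared norm, hence non-negative. So at most $(\mathcal Z+\mathcal Z_2)/\delta$ pairs have overlap below $-\delta$, and
\begin{equation}\label{pairs}
\mathcal Z^2\le(1+1/\delta)(\mathcal Z+\mathcal Z_2).
\end{equation}
We estimate $\E^*\mathcal Z_2$ by the Rice formula of order two. All errors are uniform in $r\in I$. For a pair of good points, the product of the determinants is at most $e^{2N(\Omega(x)+\eps_N)}$.

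\emph{Step 2: the transverse gradients.} Let $\Pi:=\operatorname{span}(\theta,\theta')$. For each vector of an orthonormal basis of $W^\perp\cap\Pi^\perp$, the derivatives of $F$ at $\theta$ and $\theta'$ have variance $\alpha/N$ and covariance $\zeta'(r)/N$. These pairs are independent of each other and of
\[
\Xi:=(P_\Pi\nabla F(\theta),P_\Pi\nabla F(\theta')),\qquad L(\theta),\qquad L(\theta').
\]
Their joint density at zero, multiplied by the volume element of the pairs of overlap $r$, is
\begin{equation}\label{trans}
\exp\Big(N\Big(1+\frac12\log\frac{1-r^2}{\alpha^2-\zeta'(r)^2}\Big)+o(N)\Big)dr=\exp\big(N(1-\log\alpha-\log\Gamma(r))+o(N)\big)dr .
\end{equation}

\emph{Step 3: the gradients in the plane.} For an admissible pair, $\Xi=(x\theta,x\theta')+o(1)$. By Lemma \ref{nondeg}, the density of $\Xi$ at such a point is $e^{-N\mathcal I(r)+o(N)}$, where
\[
\mathcal I(r):=\sup_{t,t'\in\Pi}\Big[x\ip t\theta+x\ip{t'}{\theta'}-\frac N2\Var Y_{t,t'}\Big],\qquad Y_{t,t'}:=\partial_tF(\theta)+\partial_{t'}F(\theta').
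\]
The maximizer is unique. It is therefore invariant under the reflection that exchanges $\theta$ and $\theta'$, and we may write
\[
t,\ t'=(z+z_0)\frac{\theta+\theta'}{2(1+r)}\ \pm\ (z-z_0)\frac{\theta-\theta'}{2(1-r)} .
\]
Here $\ip t\theta=\ip{t'}{\theta'}=z$ and $\ip t{\theta'}=\ip{t'}\theta=z_0$. By \eqref{cov},
\[
\frac N2\Var Y_{t,t'}=(\bar a+A)z^2+2\tilde a\,zz_0+(\bar a+\zeta''(r))z_0^2 .
\]
Maximizing gives
\begin{equation}\label{opt}
\mathcal I(r)=\frac{x^2}{A+b(r)},\qquad z=\frac x{A+b(r)},\qquad z_0=-\frac{\tilde a\,z}{\bar a+\zeta''(r)} .
\end{equation}
By Lemma \ref{ineq}, $|z_0|\le xr/\alpha$ for $r\ge0$.

\emph{Step 4: the constraint on $L$.} Put $Y(\theta):=\ip\Lambda{L(\theta)-\kappa R(\theta)m}$. At an admissible point, $Y(\theta)=\omega+o(1)$. The field $Y$ is a sum of independent homogeneous terms of degrees at least two, and $N\Var Y(\theta)=\omega$. Hence $N\Cov(Y(\theta),Y(\theta'))\le\omega r^2$. Conditioning does not increase variances, so
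\[
N\Var(Y(\theta)+Y(\theta')\mid\Xi)\le2\omega(1+r^2).
\]
By \eqref{covRL},
\[
\chi(r):=N\Cov(Y(\theta),F(\theta'))=\ip\Lambda m\big(\zeta'(r)-Br-\kappa r\zeta'(r)\big).
\]
We have $\chi'(1)=0$. For $r\ge0$, both $\zeta''(r)-B$ and $\kappa(r\zeta'(r))'$ lie in $[0,(A-B)r]$, so $|\chi'(r)|\le A|\Lambda|r$. With the maximizer $(t,t')$ of Step 3, Gaussian regression gives
\[
\E^*[Y(\theta)\mid\Xi=(x\theta,x\theta')]=N\Cov(Y(\theta),Y_{t,t'})=\chi'(1)z+\chi'(r)z_0=\chi'(r)z_0,
\]
and the same holds for $Y(\theta')$. Apply Markov's inequality to $\exp(N(Y(\theta)+Y(\theta')))$. Given admissible gradients, both values of $L$ are then admissible with probability at most
\begin{equation}\label{tilt}
\exp\big(N(-\omega+\omega r^2+2\chi'(r)z_0)+o(N)\big).
\end{equation}

\emph{Step 5: conclusion.} Multiply the bound on the determinants by \eqref{trans}, by the density in Step 3 and by \eqref{tilt}. Using \eqref{Sigma} and \eqref{opt}, we obtain
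\[
\limsup_{N\to\infty}\frac1N\log\E^*\mathcal Z_2\le2\Sigma_q(x)-\omega+\sup_{r\in I}\big[\Delta(r)+\omega r^2+2\chi'(r)z_0\big].
\]
For $r\ge0$ we have $|\chi'(r)z_0|\le Ax|\Lambda|r^2/\alpha$. The bracket is then non-positive, by Lemma \ref{ineq} and \eqref{small}. It is continuous and vanishes at $r=0$, so its supremum over $[-\delta,0]$ tends to zero with $\delta$. Finally $\E^*\mathcal Z\ge1$ for $N$ large, by Proposition \ref{first} and \eqref{small}. The result follows from \eqref{pairs} and Proposition \ref{first} on letting $\delta\to0$.
\end{proof}

\section{Sharpness of the threshold}\label{sharp}

\subsection{Positivity of the exponent}

\begin{proof}[Proof of Proposition \ref{positive}]
The function $q\mapsto\beta_q$ is decreasing, and $\beta_q\sim\xi'''(1)s/(4A)$ as $q\to1$. By \eqref{Sigma},
\[
\Sigma_q(2\sqrt A)=\beta_q-\tanh\beta_q .
\]
This quantity is decreasing in $q$, and it is asymptotic to a positive multiple of $s^3$.

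Put $x^\circ(q):=2\sqrt B\,(\alpha+A)/(\alpha+B)$. It does not depend on $h$, and it equals $x(q)$ for $q\ge q_h$. We have
\[
x^\circ(q)-2\sqrt A=\frac{2(\sqrt A-\sqrt B)(\sqrt{AB}-\alpha)}{\alpha+B}=O(s^3),
\]
because $\sqrt{AB}$ and $\alpha$ both equal $(A+B)/2+O(s^2)$. When $x^\circ(q)\ge2\sqrt A$, formula \eqref{Sigma} then gives
\[
\Sigma_q(x^\circ(q))=\Sigma_q(2\sqrt A)+O(s^4).
\]
So there are $s_0\in(0,1)$ and $c_0>0$, depending only on $\xi$, such that for $s\le s_0$
\[
\Sigma_q\big(\max(x^\circ(q),2\sqrt A)\big)\ge c_0s^3 .
\]
In particular $\Sigma_q(2\sqrt A)\ge c_0s^3$ for $s\le s_0$, after decreasing these constants if necessary. It follows that $\Sigma_*(0)\ge c_0s_0^3$.

Let $h>0$ and $\hat q:=\max(q_h,1-s_0)$. If $x(\hat q)\ge2\sqrt A$, then $\Sigma_*(h)\ge c_0(1-\hat q)^3$. Otherwise, we use that $x(q)$ is continuous and tends to infinity as $q\to0$. There is then $q<\hat q$ with $x(q)=2\sqrt A$, and
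\[
\Sigma_*(h)\ge\Sigma_q(2\sqrt A)\ge\Sigma_{\hat q}(2\sqrt A)\ge c_0(1-\hat q)^3 .
\]
Finally,
\[
h_c^2-h^2=\int_{q_h}^1t\xi'''(t)\,dt\le\xi'''(1)(1-q_h).
\]
Hence $1-\hat q\ge\min(1/\xi'''(1),s_0/h_c^2)\,(h_c^2-h^2)$, which completes the proof.
\end{proof}

\subsection{Existence of exponentially many critical points}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{positive} we may assume that $\Sigma>0$. Let first $h>0$. Choose $q_*\in(0,1)$ such that
\[
x_*:=x(q_*)\ge2\sqrt A\qquad\text{and}\qquad\Sigma_{q_*}(x_*)>\Sigma .
\]
For $\eps>0$, take the centre given by Proposition \ref{approx}. Then take $x\in(x_*,x_*+\eps)$ outside the finite set of Proposition \ref{typical}.

The definition of $x(q_*)$ and \eqref{D} show that $|D|=O(\eps)$. The norm of $V^{-1}$ is bounded for $q$ near $q_*$, independently of $K$. Therefore, as $\eps\to0$, we have $|\Lambda|\to0$ and $\omega\to0$, while $(q,x)\to(q_*,x_*)$. We fix $\eps$ so small that \eqref{small} holds and
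\[
\Sigma_q(x)-\omega/2>\Sigma .
\]
If $h=0$, then $\Lambda=0$ and $\omega=0$, and the same two conditions hold for $x$ slightly larger than $2\sqrt A$.

Propositions \ref{first} and \ref{second} and the Paley--Zygmund inequality give, for $N$ large,
\[
\Prob^*(\mathcal Z\ge e^{\Sigma N})\ge\Prob^*\big(\mathcal Z\ge\tfrac12\E^*\mathcal Z\big)\ge e^{-o(N)} .
\]
This bound is uniform over the realizations retained in Section \ref{centre}, whose probability tends to one. By \eqref{link},
\[
\Prob\big(f\in\mathcal A(e^{\Sigma N},\lambda/2,K,C)\big)\ge e^{-o(N)} .
\]
The constants $\lambda,K,C$ do not depend on $N$. The second part of Proposition \ref{boost} proves the theorem, with $\lambda/8$ in place of $\lambda$.
\end{proof}

\subsection{Complementary results}

\begin{remark}[Random external fields]\label{random}
Suppose that the covariance contains an additional term $\gamma_1^2t$. The threshold of \cite{BCNS} then reads $\tilde h<h_c$, where $\tilde h^2:=h^2+\gamma_1^2$. The linear part of $f$ is independent of the rest. For every $t>0$, its norm is within $t$ of $\tilde h$ with probability at least $1-e^{-cN}$. Condition on this linear part and rotate it onto $e_1$. The first part of Proposition \ref{boost} shows that Theorem \ref{main} remains true, with exponent $\Sigma_*(\tilde h)$.
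\end{remark}

\begin{remark}[Behaviour near the threshold]
For $h<h_c$ close to $h_c$, \cite[Theorem 1.2]{BCNS} gives
\[
\lim_{N\to\infty}\frac1N\log\E\mathcal N_N=\frac12\Big(\frac{h^2}{h_c^2}-1-\log\frac{h^2}{h_c^2}\Big).
\]
By Markov's inequality and our results, there are $c,C>0$ depending only on $\xi$ such that
\[
c(h_c-h)^3\le\frac1N\log\mathcal N_N\le C(h_c-h)^2
\]
with probability tending to one. We leave the exact order open.
\end{remark}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{bounds}]
Let $|J^{(p)}|_*$ be the norm of $J^{(p)}$ as a $p$-linear form. Then
\[
\|f-\E f\|_3\le N^{-1/2}\sum_p|\gamma_p|\,p^3\,|J^{(p)}|_* .
\]
The norm $|\cdot|_*$ is at most the Euclidean norm, and $\gamma_p$ decays exponentially. The Cauchy--Schwarz inequality gives the first claim. The Sudakov--Fernique inequality gives $\E|J^{(p)}|_*\le p^{3/2}\sqrt N$. The second claim follows from the first by Gaussian concentration.
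\end{proof}

\begin{proof}[Proof of Lemma \ref{newton}]
Use the chart $\pi(t):=t+\sqrt{1-|t|^2}\,\sigma$, for $t\perp\sigma$ and $|t|\le1/2$. The third derivative of $\tilde\varphi:=\varphi\circ\pi$ is bounded by some $C'>0$ depending only on $C$. Its gradient at $0$ is $\gsp\varphi(\sigma)$, and its Hessian at $0$ is $H:=\hsp\varphi(\sigma)$.

Take $\rho:=\min(1/2,\lambda/(4C'))$ and $\eta_0:=\lambda\rho/4$. On the ball $|t|\le\rho$, the map $t\mapsto t-H^{-1}\nabla\tilde\varphi(t)$ is $1/4$-Lipschitz, and it moves $0$ by at most $\eta/\lambda$. It thus has a unique fixed point $t$ in this ball, and $|t|\le4\eta/(3\lambda)$. Since $|t|\le|\pi(t)-\sigma|\le2|t|$, this gives existence, uniqueness and the bound on the distance.

At the fixed point, $\nabla^2\tilde\varphi(t)=d\pi^{\mathsf T}\,\hsp\varphi(\pi(t))\,d\pi$ is within $\lambda/4$ of $H$, and $\|d\pi\|^2\le4/3$. The statements on regularity and index follow.
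\end{proof}

\begin{proof}[Proof of Lemma \ref{nondeg}]
Fix $p\ge3$ with $\gamma_p\ne0$. Each field considered is a sum of independent homogeneous polynomials. The term of degree $p$, or $p-1$ in the second part, has full support among the homogeneous polynomials of that degree. An almost sure linear relation must therefore hold for every such polynomial $P$.

\emph{First part.} If $P$ has degree $p$ on $E$ and is divisible by $\ip\cdot\theta^2$, the associated vector $L+\sqrt s\,R\theta$ is $\nabla P(\sigma)$. For each nonzero $v\in E$ we need such a $P$ with $\partial_vP(\sigma)\ne0$. If $v$ is parallel to $\sigma$, take $P=\ip\cdot\theta^2\ip\cdot\sigma^{p-2}$. Otherwise take $P=\ip\cdot\theta^2\ip\cdot\sigma^{p-3}\ip\cdot{v'}$, with $v':=P_{\sigma^\perp}v$.

\emph{Second part.} The polynomial $P=\ip\cdot\theta\ip\cdot v\ip\cdot\sigma^{p-3}$ has degree $p-1$ and vanishes at $m_1,\dots,m_k,\sigma$. However, $\partial_vP(\sigma)=\sqrt s\,|v|^2\ne0$.

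\emph{Third part.} Let $(y_1,y_2)$ be the coordinates in the basis $(\theta,\theta')$. The monomials $y_1^p$, $y_1^{p-1}y_2$, $y_1y_2^{p-1}$ and $y_2^p$ prescribe the four partial derivatives at $\theta$ and $\theta'$ independently.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ineq}]
Put $\psi:=\zeta'/\alpha$. Then $\psi(r)=\sum_{j\ge1}\pi_jr^j$, where
\[
\pi_j\ge0,\qquad\sum_j\pi_j=1,\qquad\pi_1=B/\alpha,\qquad\psi'(1)=e^{2\beta}.
\]
For $0\le r<1$ it follows that
\begin{equation}\label{sandwich}
(1-\pi_1)\,r(1-r)\le r-\psi(r)\le(e^{2\beta}-1)\,r(1-r).
\end{equation}
We have $\Gamma^2=(1-\psi^2)/(1-r^2)$. The lower bound in \eqref{sandwich} gives $\Gamma^2\ge1+(1-\pi_1)r^2/2$, so that
\begin{equation}\label{quad}
\log\Gamma\ge(1-\pi_1)\,r^2/8 .
\end{equation}
In particular $\bar a\ge\alpha\Gamma\ge\alpha$. The upper bound in \eqref{sandwich} gives $|\tilde a|=\alpha(r-\psi)/(1-r^2)\le Ar$. With $a:=\bar a/\alpha$, we also have
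\[
\frac b\alpha=\frac{\Gamma^2+a\psi'}{a+\psi'}>0 .
\]

The function $\psi$ maps the open unit disc into itself. The Schwarz--Pick lemma therefore gives
\[
\psi'(r)\le\Gamma^2 .
\]
Consequently the ratio
\[
\frac{a_-}{a_+}=\frac{(1-\psi)(1+r)}{(1+\psi)(1-r)}
\]
has a non-negative logarithmic derivative. It equals $1$ at $r=0$ and tends to $e^{2\beta}$ as $r\to1$. Since $a_+\le\alpha$, we deduce that
\[
a\le\Gamma\cosh\beta,\qquad1\le\Gamma\le e^\beta .
\]

The expression for $b/\alpha$ is non-decreasing in $\psi'$, because $a\ge\Gamma$. After replacing $\psi'$ by $\Gamma^2$, it is non-decreasing in $a$, because $\Gamma\ge1$. Hence
\[
\frac b\alpha\le\frac{\Gamma(1+\Gamma\cosh\beta)}{\Gamma+\cosh\beta}.
\]
Using $A/\alpha=e^{2\beta}$ and $e^{2\beta}+1=2e^\beta\cosh\beta$, we get
\[
\frac{b-\alpha}{A+b}\le\frac{\Gamma^2-1}{(e^\beta+\Gamma)^2}\le\frac{\Gamma^2-1}{4e^\beta\Gamma}=\frac{\sinh(\log\Gamma)}{2e^\beta}.
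\]
Now $4A/(A+\alpha)=2e^\beta/\cosh\beta$. Since $0\le\log\Gamma\le\beta$ and $\sinh$ is convex on $[0,\infty)$,
\[
\frac{x^2}{A+\alpha}-\frac{x^2}{A+b}=\frac{x^2}{4A}\cdot\frac{4A}{A+\alpha}\cdot\frac{b-\alpha}{A+b}\le\frac{x^2}{4A}\,\frac{\sinh(\log\Gamma)}{\cosh\beta}\le\frac{x^2}{4A}\,\frac{\tanh\beta}\beta\,\log\Gamma .
\]
By \eqref{Sigma}, this gives $\Delta(r)\le-\beta^{-1}\Sigma_q(x)\log\Gamma$. We conclude by \eqref{quad}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGZ} G.~W. Anderson, A. Guionnet and O. Zeitouni, \emph{An Introduction to Random Matrices}, Cambridge University Press, 2010.
\bibitem{An} T.~W. Anderson, The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities, \emph{Proc. Amer. Math. Soc.} 6 (1955).
\bibitem{AB} A. Auffinger and G. Ben Arous, Complexity of random smooth functions on the high-dimensional sphere, \emph{Ann. Probab.} 41 (2013).
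\bibitem{ABC} A. Auffinger, G. Ben Arous and J. \v Cern\'y, Random matrices and complexity of spin glasses, \emph{Comm. Pure Appl. Math.} 66 (2013).
\bibitem{AW} J.-M. Aza\"is and M. Wschebor, \emph{Level Sets and Extrema of Random Processes and Fields}, Wiley, 2009.
\bibitem{BCNS} D. Belius, J. \v Cern\'y, S. Nakajima and M. Schmidt, Triviality of the geometry of mixed $p$-spin spherical Hamiltonians with external field, \emph{J. Stat. Phys.} 186 (2022); arXiv:2104.06345.
\bibitem{BS} D. Belius and M. Schmidt, Complexity of local maxima of given radial derivative for mixed $p$-spin Hamiltonians, preprint, 2022.
\bibitem{BSZ} G. Ben Arous, E. Subag and O. Zeitouni, Geometry and temperature chaos in mixed spherical spin glasses at low temperature: the perturbative regime, \emph{Comm. Pure Appl. Math.} 73 (2020).
\bibitem{B} C. Berzin, Estimation of local anisotropy based on level sets, arXiv:1801.03760.
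\bibitem{Bo1} E. Bolthausen, An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model, \emph{Comm. Math. Phys.} 325 (2014).
\bibitem{Bo2} E. Bolthausen, A Morita type proof of the replica-symmetric formula for SK, in \emph{Statistical Mechanics of Classical and Disordered Systems}, Springer, 2019.
\bibitem{Bor} C. Borell, The Brunn--Minkowski inequality in Gauss space, \emph{Invent. Math.} 30 (1975).
\bibitem{CS} W.-K. Chen and A. Sen, Parisi formula, disorder chaos and fluctuation for the ground state energy in the spherical mixed $p$-spin models, \emph{Comm. Math. Phys.} 350 (2017).
\bibitem{Fr} A.~M. Frieze, On the independence number of random graphs, \emph{Discrete Math.} 81 (1990).
\bibitem{F} Y.~V. Fyodorov, High-dimensional random fields and random matrix theory, \emph{Markov Process. Related Fields} 21 (2015).
\bibitem{FL} Y.~V. Fyodorov and P. Le Doussal, Topology trivialization and large deviations for the minimum in the simplest random optimization, \emph{J. Stat. Phys.} 154 (2014).
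\bibitem{HS1} B. Huang and M. Sellke, Strong topological trivialization of multi-species spherical spin glasses, preprint, 2023.
\bibitem{HS2} B. Huang and M. Sellke, Optimization algorithms for multi-species spherical spin glasses, \emph{J. Stat. Phys.} 191 (2024).
\bibitem{HS3} B. Huang and M. Sellke, A constructive proof of the spherical Parisi formula, preprint, 2023.
\bibitem{RBBC} V. Ros, G. Ben Arous, G. Biroli and C. Cammarota, Complex energy landscapes in spiked-tensor and simple glassy models: ruggedness, arrangements of local minima, and phase transitions, \emph{Phys. Rev. X} 9 (2019).
\bibitem{S17} E. Subag, The complexity of spherical $p$-spin models: a second moment approach, \emph{Ann. Probab.} 45 (2017); arXiv:1504.02251.
\bibitem{S21} E. Subag, Following the ground states of full-RSB spherical spin glasses, \emph{Comm. Pure Appl. Math.} 74 (2021).
\bibitem{S24} E. Subag, Free energy landscapes in spherical spin glasses, \emph{Duke Math. J.} 173 (2024).
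\bibitem{SZ} E. Subag and O. Zeitouni, Concentration of the complexity of spherical pure $p$-spin models at arbitrary energies, \emph{J. Math. Phys.} 62 (2021); arXiv:2109.03163.
\end{thebibliography}

\end{document}
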